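\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ncrank}{nc-rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Computing Noncommutative Krylov Spaces\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding the smallest subspace that contains given vectors and is invariant under $m$ given $n\times n$ matrices, and its analogue for lattices over a valuation ring.
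For one matrix, repeated squaring solves it in $\tO(n^\omega)$ time.
For two noncommuting matrices, the standard algorithms are cubic.
We prove that, after adjoining $O(\log^3 n)$ products of random linear combinations, any matrix algebra is spanned by words of length $O(\log n)$.
This gives a randomized $\tO(mn^\omega)$-time algorithm.

The first application is to the noncommutative Edmonds' problem and its weighted version: an optimal dual solution can be recovered from an optimal substitution at essentially the cost of one matrix inversion.
The second is to weighted automata and Dieudonn\'e determinants.
Equivalence and minimization of weighted automata, equality of Dieudonn\'e determinants of monic linear matrices in characteristic zero, and irreducibility of modules over finite fields can all be handled in $\tO(mn^\omega)$ time.
\end{abstract}

\section{Introduction}
Let $G_1,\dots,G_m$ be $n\times n$ matrices over a field $K$ and $U$ a subspace of $K^n$.
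The (\emph{noncommutative}) \emph{Krylov space} of $U$ is the smallest subspace $\Lambda$ such that
\begin{itemize}
\item[(K1)] $U\subseteq\Lambda$,
\item[(K2)] $G_i\Lambda\subseteq\Lambda$ for $i=1,\dots,m$.
\end{itemize}
For $m=1$, Keller-Gehrig~\cite{KG} computes $\Lambda$ in $O(n^\omega\log n)$ time, where $\omega$ is an exponent of matrix multiplication.
His method rests on the fact that each power $G^j$ with $j\le n$ is a product of $O(\log n)$ of the matrices $G,G^2,G^4,\dots$.

For $m\ge2$ there are exponentially many words of length $n$, and their span can have dimension $n^2$.
Squaring the whole span is therefore too expensive.
Nor can the matrices be replaced by one random linear combination.
For instance, the natural automaton for $(x_1x_2-x_2x_1)^k$ has $3k+1$ states, the last of which is reached only by words of length $2k$, yet every linear combination of its two transition matrices has cube zero.
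The usual algorithm thus adds one vector at a time and takes $O(mn^3)$ time.

This paper gives a substitute for repeated squaring that works for noncommuting matrices.
We first describe the problems that depend on it.

\subsection{Edmonds' Problem}\label{sec:intro-edmonds}
The \emph{noncommutative Edmonds' problem} asks for the rank, denoted $\ncrank B$, of a linear matrix $B=\sum_{i=1}^m B_ix_i$ over the free skew field, where $B_i\in K^{n\times n}$.
It is solvable in polynomial time~\cite{GGOW,HH,IQS}.
Fortin and Reutenauer~\cite{FR} proved
\begin{equation}\label{eq:FR}
n-\ncrank B=\max\{\dim U-\dim W \mid U,W\le K^n,\ B_iU\subseteq W\text{ for all }i\}.
\end{equation}
Finding an optimal pair is known as the \emph{maximum vanishing subspace problem} (MVSP).

In the weighted version~\cite{Hirai,Oki}, the matrix $A=\sum_i A_ix_i$ has coefficients over $K(s)$.
This field carries the valuation $v=-\deg$, with valuation ring $R$.
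One asks for the valuation $\zeta(A)$ of the Dieudonn\'e determinant $\Det A$.
For nonsingular $A$, Hirai~\cite{Hirai} proved
\begin{equation}\label{eq:Hirai}
\zeta(A)=\max\{-v(\det P)-v(\det Q)\mid P,Q\in\GL_n(K(s)),\ PA_iQ\in R^{n\times n}\text{ for all }i\}.
\end{equation}
The combinatorial relaxation algorithm~\cite{Hirai,Oki} finds an optimal $(P,Q)$ by solving a sequence of MVSPs, whose length grows with the weights.

The primal solutions of both problems are substitutions.
For $X=(X_1,\dots,X_m)\in(K^{d\times d})^m$, let $B(X)$ be the $d\times d$ block matrix with $(a,b)$th block $\sum_i (X_i)_{ab}B_i$, and define $A(X)$ likewise.
Formulas \eqref{eq:FR} and \eqref{eq:Hirai} imply
\[
\rank B(X)\le d\cdot\ncrank B,\qquad v(\det A(X))\ge d\,\zeta(A).
\]
We call $X$ \emph{optimal} if equality holds.
A generic $X$ is optimal when $d\ge n-1$~\cite{DM,Hirai}, and $d=1$ or $2$ suffices for many combinatorial instances~\cite{HIOS}.
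To certify that $X$ is optimal, one computes the limit of a Wong sequence~\cite{IKQS,IQS}, and this limit is a Krylov space.

\subsection{Weighted Automata and Dieudonn\'e Determinants}
A \emph{weighted automaton} with $n$ states consists of $G_1,\dots,G_m$ and two vectors $\alpha,\beta\in K^n$.
It assigns the value $\alpha^\top G_w\beta$ to a word $w=i_1\cdots i_k$, where $G_w=G_{i_1}\cdots G_{i_k}$.
Its generating series is $\alpha^\top L_G^{-1}\beta$ for the \emph{monic linear matrix}
\[
L_G=I-G_1x_1-\dots-G_mx_m .
\]
Equivalence and minimization of automata reduce to Krylov spaces~\cite{Sch}.
Equivalence includes identity testing for noncommutative formulas and branching programs.

The matrices $G_i$ also make $K^n$ a module over the free algebra, and $\Det L_G$ factors along a composition series of this module.
Over finite fields, irreducibility is tested in practice by the Meataxe~\cite{Parker,HR}.
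That algorithm needs Krylov spaces, as well as random elements of the algebra generated by the $G_i$.

\subsection{Computational Model}
Let $F$ be a commutative field with a valuation $v$, valuation ring $R$, maximal ideal $J$ and residue field $K=R/J$.
The trivial valuation is allowed, in which case $F=R=K$.
For $G_i\in F^{n\times n}$ and a finitely generated $R$-submodule $U\subseteq F^n$, given by a basis, the \emph{Krylov module} of $U$ is the smallest $R$-submodule satisfying (K1) and (K2).

We count arithmetic operations on $F$ and comparisons of valuations.
The notation $\tO$ hides factors polynomial in $\log n$, and we assume $n\ge2$.
Random scalars are drawn uniformly and independently from a set $S\subseteq R$ of at least $cn^4$ elements with distinct residues, where $c$ is a large constant.
``With high probability'' means with probability at least $1-1/n$.
A Krylov space over a small finite field can be computed in an extension of degree $O(\log n)$, since its reduced echelon basis is unchanged by the extension.

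\subsection{Contributions}
Our main result is the following structure theorem.

\begin{theorem}\label{thm:main}
Let $G_1,\dots,G_m\in F^{n\times n}$.
Start with the list $(I,G_1,\dots,G_m)$.
In each of $O(\log^2n)$ rounds, append $O(\log n)$ matrices, each the product of two random linear combinations of the current list.
With high probability, every $G_w$ with $|w|\le n^2$ is then an $R$-linear combination of products of $O(\log n)$ members of the list.
\end{theorem}

For the trivial valuation, these short products span the whole algebra generated by the $G_i$.
Nothing is assumed about the characteristic or about the algebra.

\begin{theorem}\label{thm:krylov}
There are randomized algorithms for the following tasks.
\begin{enumerate}
\item Compute a basis of the Krylov module of $U$, or report that it is not finitely generated, in $\tO(mn^\omega)$ time.
The answer is correct with high probability, and a returned basis is always correct.
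In particular, Krylov spaces can be computed without error in expected time $\tO(mn^\omega)$.
\item Decide whether a given linear form on $K^{n\times n}$ vanishes on all $G_w$, with one-sided error, in $\tO(mn^2+n^\omega)$ time.
\end{enumerate}
\end{theorem}

Up to logarithmic factors, the first bound is the cost of multiplying each input matrix once.
The second is the cost of reading the input and performing one multiplication.
The applications are as follows.

\begin{theorem}\label{thm:edmonds}
Given $B$ and $B(X)$, one can decide whether $X$ is optimal, and if so find an optimal pair in \eqref{eq:FR}, in expected time $\tO((dn)^\omega+mn^\omega)$.
In particular, the MVSP with $m\le n^2$ is solvable in expected time $\tO(n^{2\omega})$.

Given $A$ and a nonsingular $A(X)$, the corresponding task for \eqref{eq:Hirai} can be solved with high probability by $\tO((dn)^\omega+mn^\omega)$ operations on $K(s)$, independently of the weights.
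\end{theorem}

\begin{theorem}\label{thm:automata}
There are randomized algorithms for the following tasks.
\begin{enumerate}
\item Test equivalence of weighted automata with $n$ states in $\tO(mn^2+n^\omega)$ time, and minimize such an automaton in expected time $\tO(mn^\omega)$.
\item In characteristic zero, decide whether $\Det L_G=\Det L_{G'}$ for two $n\times n$ monic linear matrices in $\tO(mn^2+n^\omega)$ time.
\item Over a finite field, decide whether the $G_i$ have a common invariant subspace other than $0$ and $K^n$, in $\tO(mn^\omega)$ time plus the time to factor one polynomial of degree $n$.
\end{enumerate}
The decision algorithms have one-sided error.
\end{theorem}

Theorem~\ref{thm:edmonds} does not reduce the size $d$ of the substitution.
We leave open whether the nc-rank of an arbitrary linear matrix can be computed in $\tO(mn^\omega)$ time.

\subsection{Related Work}
The $O(mn^3)$ algorithm for Krylov spaces goes back to Sch\"utzenberger~\cite{Sch}; see also~\cite{Tzeng,Parker}.
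The randomized equivalence test of Kiefer et al.~\cite{KMOWW} is faster on sparse input but remains cubic on dense input.
Neiger and Schost~\cite{NS} extended Keller-Gehrig's method to several \emph{commuting} matrices.
To our knowledge, no $\tO(n^\omega)$ bound was known for two noncommuting matrices, even for equivalence testing.
For branching programs, such a bound would follow from the conjecture of Bogdanov and Wee~\cite{BW} that matrices of logarithmic size suffice for identity testing.
Our proof avoids that conjecture.

The idea behind Lemma~\ref{lem:borel} is \emph{rank concentration} after a generic shift.
It was introduced for hitting sets by Agrawal, Saha and Saxena~\cite{ASS} and developed in~\cite{FSS,FGS}.
What is new here is its use to shorten words: the shifted positions are multiplied together, and the product becomes a new generator.

The resulting rule resembles product replacement in groups~\cite{Celler} and the way implementations of the Meataxe generate algebra elements.
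The analyses of the Meataxe in~\cite{HR,IL} assume that these elements are uniformly distributed.
Theorem~\ref{thm:automata}(3) needs no such assumption.
The reduction from the MVSP to a Wong sequence is due to~\cite{IKQS,IQS}; see also~\cite{FSG}.

\subsection{Organization}
Section~\ref{sec:prelim} collects facts on lattices.
Section~\ref{sec:short} proves Theorem~\ref{thm:main}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:krylov}.
Sections~\ref{sec:app1} and~\ref{sec:app2} treat the two applications.

\section{Preliminaries on Lattices}\label{sec:prelim}
A \emph{lattice} is a finitely generated $R$-submodule of $F^N$, not necessarily of full rank.
For the trivial valuation it is simply a subspace.
Since $R$ is a valuation ring, a lattice $\Lambda\subseteq F^N$ is free of rank at most $N$.
Hence $\dim_K\Lambda/J\Lambda\le N$.
By Nakayama's lemma, elements of $\Lambda$ generate it if and only if their images span $\Lambda/J\Lambda$.

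For a lattice $\cG\subseteq F^{n\times n}$, let $\cG^k$ be the lattice generated by the products of $k$ elements of $\cG$.
Define $\cG U$ similarly for a lattice $U\subseteq F^n$.
If $I\in\cG$, then $\cG^k\subseteq\cG^{k+1}$.

\begin{proposition}\label{prop:length}
Let $\cG$ be the lattice generated by $I,G_1,\dots,G_m$.
If the Krylov module $\Lambda$ of $U$ is finitely generated, then $\Lambda=\cG^nU$.
If the valuation is trivial, then $\cG^{n^2}$ is the algebra generated by the $G_i$.
\end{proposition}

\begin{proof}
The $G_i$ act on $\Lambda/J\Lambda$.
The images of $\cG^kU$ in this space form an increasing chain of subspaces that exhausts it.
The chain is constant after its first repetition, so it reaches the whole space by $k=n$.
Now apply Nakayama's lemma.
The second claim is the same argument for the chain $\cG^k$.
\end{proof}

\begin{proposition}\label{prop:basis}
A basis of the lattice generated by $n'\ge n$ vectors in $F^n$ can be found in $\tO(n'n^{\omega-1})$ time.
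\end{proposition}

\begin{proof}
Let $Y$ have the given vectors as columns, and put $r=\rank Y$.
Fast Gaussian elimination~\cite{IMH} writes $Y=CT\Pi$, where $C$ has $r$ columns, $T$ is an $r\times n'$ upper triangular matrix with unit diagonal, and $\Pi$ is a permutation matrix.
Each row of $T$ is a row of a Schur complement divided by its pivot, and any nonzero entry of that row may serve as the pivot.
Choosing an entry of minimum valuation makes $T$ a matrix over $R$.
Then $T\Pi R^{n'}=R^r$, so the columns of $C$ form the required basis.
\end{proof}

We also use the Schwartz--Zippel lemma~\cite{Schwartz}.
A nonzero polynomial over $K$ of degree $\delta$ vanishes at the residue of a random point with probability at most $\delta/|S|$.

\section{Shortening Products}\label{sec:short}
\subsection{Rank Concentration for Pairs}
Let $V=K^r$ with standard basis $e_1,\dots,e_r$, and let $\ell\ge1$.
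For $a=(a_1,\dots,a_{2\ell})\in V^{2\ell}$, put
\[
T(a)=\sum_{i=1}^{\ell}V^{\otimes(2i-2)}\otimes a_{2i-1}\otimes a_{2i}\otimes V^{\otimes(2\ell-2i)}\ \subseteq\ V^{\otimes2\ell}.
\]
In each summand, two adjacent factors are fixed and the others are free.
We show that $T(a)$ maps onto any given small quotient of $V^{\otimes 2\ell}$ when $a$ is generic.

\begin{lemma}\label{lem:borel}
Let $K$ be algebraically closed and $E$ a subspace of $(V^*)^{\otimes2\ell}$.
If $E\cap T(a)^\perp\ne0$ for every $a\in V^{2\ell}$, then $\dim E\ge2^\ell$.
\end{lemma}

\begin{proof}
Consider the set of all subspaces that have the same dimension as $E$ and satisfy the hypothesis.
For each $a$, meeting $T(a)^\perp$ nontrivially is a closed condition in the Grassmannian.
The set is therefore a nonempty projective algebraic set.
The group $\GL(V)^{2\ell}$ acts factor by factor and permutes the spaces $T(a)^\perp$, so it preserves this set.

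By Borel's fixed point theorem~\cite[Theorem~10.4]{Borel}, a connected solvable linear algebraic group acting on a nonempty complete variety has a fixed point.
We may thus assume that $E$ is stable, in each factor separately, under the triangular group that preserves the flag $\langle e_1^*\rangle\subset\langle e_1^*,e_2^*\rangle\subset\cdots$.

The monomials $e^*_{j_1}\otimes\dots\otimes e^*_{j_{2\ell}}$ have pairwise distinct weights under the product of the diagonal tori.
Hence $E$ is spanned by monomials.
Applying $e_j^*\mapsto e_j^*+e_1^*$ in one factor shows that a monomial of $E$ stays in $E$ when any one of its indices is replaced by $1$.

Now take $a=(e_1,\dots,e_1)$.
Then $T(a)^\perp$ is spanned by the monomials with $(j_{2i-1},j_{2i})\ne(1,1)$ for all $i$.
Since $E\cap T(a)^\perp\neq0$, one of these monomials lies in $E$.
At least $\ell$ of its indices differ from $1$.
Replacing any subset of them by $1$ gives at least $2^\ell$ distinct monomials in $E$.
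\end{proof}

\begin{lemma}\label{lem:generic}
Let $K$ be any field and $\mu\colon V^{\otimes2\ell}\to W$ a surjective linear map with $\dim W<2^\ell$.
There is a nonzero polynomial $f$ on $V^{2\ell}$, of degree at most $2\dim W$, such that $f(a)\ne0$ implies $\mu(T(a))=W$.
\end{lemma}

\begin{proof}
Choose a basis of $W$.
The space $\mu(T(a))$ is the column space of a matrix $M(a)$, whose columns are obtained by putting basis vectors into the free factors.
The entries of $M(a)$ are quadratic forms in $a$.

Over the algebraic closure $\bar K$, apply Lemma~\ref{lem:borel} to $E=\mu^*(W^*)$, which has dimension less than $2^\ell$.
We obtain $a$ with $E\cap T(a)^\perp=0$, that is, with $\mu(T(a))=W$.
Hence some minor of $M(a)$ of order $\dim W$ is a nonzero polynomial, and we take it as $f$.
\end{proof}

\subsection{Iterating the Reduction}\label{sec:rounds}
Fix $\ell=\lfloor2\log_2n\rfloor+1$, so that $2^\ell>n^2$.
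A \emph{round} applied to a list $(H_1,\dots,H_r)$ of matrices consists of two steps.
\begin{description}
\item[Step 1.] Form $2\ell$ independent random linear combinations $Y_1,\dots,Y_{2\ell}$ of the list.
\item[Step 2.] Append $Y_1Y_2,\ Y_3Y_4,\ \dots,\ Y_{2\ell-1}Y_{2\ell}$ to the list.
\end{description}

\begin{lemma}\label{lem:round}
Let $\cH$ and $\cH'$ be the lattices generated by the list before and after a round.
With probability at least $1-2n^2/|S|$,
\begin{equation}\label{eq:short}
\cH^{2\ell}\subseteq(\cH')^{2\ell-1}.
\end{equation}
\end{lemma}

\begin{proof}
The $K$-vector space $W=\cH^{2\ell}/J\cH^{2\ell}$ has dimension at most $n^2<2^\ell$.
Define a surjection $\mu\colon(K^r)^{\otimes2\ell}\to W$ by sending $e_{j_1}\otimes\dots\otimes e_{j_{2\ell}}$ to the class of $H_{j_1}\cdots H_{j_{2\ell}}$.
Let $a_k\in K^r$ be the residue of the coefficient vector of $Y_k$.
By Lemma~\ref{lem:generic} and the Schwartz--Zippel lemma, $\mu(T(a))=W$ holds with the stated probability.
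In that event Nakayama's lemma gives
\[
\cH^{2\ell}=\sum_{i=1}^{\ell}\cH^{2i-2}\,(Y_{2i-1}Y_{2i})\,\cH^{2\ell-2i}.
\]
Each summand lies in $(\cH')^{2\ell-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Perform $\tau=\lceil8\ell\ln n\rceil$ rounds, and let $\cH_t$ be the lattice generated by the list after $t$ rounds.
With probability at least $1-2n^2\tau/|S|$, inclusion \eqref{eq:short} holds in every round.
Assume that it does.

Put $D_0=n^2$ and $D_{t+1}=D_t-\lfloor D_t/2\ell\rfloor$.
Cut a product of $D_t$ elements of $\cH_t$ into blocks of length $2\ell$ and a shorter remainder.
Applying \eqref{eq:short} to each block gives $\cH_t^{D_t}\subseteq\cH_{t+1}^{D_{t+1}}$.

As long as $D_t\ge2\ell$, we have $D_{t+1}\le(1-\frac1{4\ell})D_t$.
If $D_\tau\ge2\ell$, this would give $D_\tau\le n^2\exp(-\tau/4\ell)\le1$, a contradiction.
Since $I\in\cH_\tau$, we conclude that
\begin{equation}\label{eq:final}
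\cH_0^{n^2}\subseteq\cH_\tau^{2\ell-1},
\end{equation}
which is the assertion.
\end{proof}

\section{Krylov Space Algorithm}\label{sec:alg}
The algorithm for Krylov modules has three phases.
\begin{description}
\item[Phase 1.] Starting from $(I,G_1,\dots,G_m)$, perform the $\tau$ rounds of Section~\ref{sec:rounds}.
Let $\cH$ be the lattice generated by the final list.
\item[Phase 2.] Put $\Lambda_0=U$.
For $k=1,\dots,2\ell-1$, compute a basis of $\Lambda_k=\cH\Lambda_{k-1}$.
\item[Phase 3.] If $\Lambda_{2\ell-1}$ satisfies (K2), return its basis.
Otherwise report that the Krylov module is not finitely generated.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:krylov}]
(1) Let $\Lambda$ be the Krylov module.
Every member of the list is a polynomial in the $G_i$ with coefficients in $R$, so $U\subseteq\Lambda_{2\ell-1}\subseteq\Lambda$.
Thus a returned basis is a basis of $\Lambda$.
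If $\Lambda$ is finitely generated and \eqref{eq:final} holds, Proposition~\ref{prop:length} gives $\Lambda_{2\ell-1}=\Lambda$.
For the trivial valuation $\Lambda$ is always finitely generated, so we repeat the algorithm until it returns a basis.

The list has length $r=m+1+\ell\tau=m+O(\log^3n)$.
Phase~1 forms $2\ell\tau$ linear combinations and $\ell\tau$ products, which takes $\tO(mn^2+n^\omega)$ time.
Each of the $O(\log n)$ steps of Phase~2 performs $r$ matrix multiplications and reduces at most $rn$ vectors to a basis.
By Proposition~\ref{prop:basis}, this takes $\tO(mn^\omega)$ time.
Phase~3 solves $m$ linear systems and checks that the solutions exist and lie over $R$, within the same bound.

(2) Let $\varphi$ be the linear form.
After Phase~1, evaluate $\varphi(Y_1\cdots Y_{2\ell-1})$ at fresh random linear combinations $Y_k$ of the list.
If $\varphi$ vanishes on all $G_w$, the result is zero.
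Otherwise, Proposition~\ref{prop:length} and \eqref{eq:final} show that $\varphi$ is nonzero on $\cH^{2\ell-1}$.
The result is then a nonzero polynomial of degree $2\ell-1$ in the fresh coefficients, and the Schwartz--Zippel lemma applies.
\end{proof}

\section{Application 1: Edmonds' Problem}\label{sec:app1}
We use Krylov modules in $F^n\oplus F^n$, whose two summands we call the \emph{source} and the \emph{target}.
Each generator maps one summand to the other and is zero on the remaining summand.
If the initial lattice is the direct sum of its source and target parts, so is its Krylov module.
We write the latter as a pair.

\subsection{Unweighted Problem}
Put $M=B(X)$, and choose a matrix $C$ with $MCM=M$.
Let $C_{ab}$, for $1\le a,b\le d$, be the $n\times n$ blocks of $C$.
Let $U_0\le K^n$ be the span of the $d$ components of all vectors in $\ker M$.
Define $(U,W)$ as the Krylov space of $(U_0,0)$ under the maps $B_i$ from source to target and $C_{ab}$ from target to source.
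The next lemma restates the Wong sequence criterion of~\cite{IKQS,IQS}.

\begin{lemma}\label{lem:wong}
The substitution $X$ is optimal if and only if $\dim\ker M=d(\dim U-\dim W)$.
In that case $(U,W)$ attains the maximum in \eqref{eq:FR}.
\end{lemma}

\begin{proof}
Let $\delta=n-\ncrank B$.
The pair $(U,W)$ is feasible in \eqref{eq:FR}, so
\[
\dim\ker M\ge d\delta\ge d(\dim U-\dim W).
\]
This proves the ``if'' part and the last assertion.

Suppose that $X$ is optimal, and let $(U_*,W_*)$ attain the maximum in \eqref{eq:FR}.
Then $M$ maps $U_*^d$ into $W_*^d$, and the dimensions of these spaces differ by $d\delta=\dim\ker M$.
Hence $\ker M\subseteq U_*^d$ and $MU_*^d=W_*^d$, so that $M^{-1}(W_*^d)=U_*^d$.

For $y\in W_*^d$ we have $MCy=y$, and therefore $Cy\in U_*^d$.
Thus $(U_*,W_*)$ contains $(U_0,0)$ and is invariant under all generators.
In particular $W\subseteq W_*$, and so $W^d\subseteq\im M$.
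It follows that $M^{-1}(W^d)=\ker M+CW^d\subseteq U^d$.
The reverse inclusion holds by feasibility.
Comparing dimensions gives $d\dim U=\dim\ker M+d\dim W$.
\end{proof}

\subsection{Weighted Problem}
Let $F=K(s)$, and suppose that $A(X)$ is nonsingular.
Now let $C_{ab}$ be the blocks of $A(X)^{-1}$.
Define $(\Lambda,\Lambda')$ as the Krylov module of $(R^n,R^n)$ under the maps $A_i$ from source to target and $C_{ab}$ from target to source.

\begin{lemma}\label{lem:weighted}
The substitution $X$ is optimal if and only if $(\Lambda,\Lambda')$ is finitely generated.
In that case, any $P,Q$ with $\Lambda=QR^n$ and $\Lambda'=P^{-1}R^n$ attain the maximum in \eqref{eq:Hirai}.
\end{lemma}

\begin{proof}
For $P,Q\in\GL_n(F)$, put $N=(PAQ)(X)$.
Its inverse has blocks $Q^{-1}C_{ab}P^{-1}$, and
\begin{equation}\label{eq:val}
v(\det N)=v(\det A(X))+d\,v(\det P)+d\,v(\det Q).
\end{equation}

Suppose that the module is finitely generated, and take $P,Q$ as in the statement.
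By (K2), all $PA_iQ$ and all $Q^{-1}C_{ab}P^{-1}$ lie over $R$.
Hence $(P,Q)$ is feasible and $N\in\GL_{dn}(R)$.
By \eqref{eq:val} and \eqref{eq:Hirai},
\[
d\,\zeta(A)\le v(\det A(X))=-d\,(v(\det P)+v(\det Q))\le d\,\zeta(A).
\]
So both $X$ and $(P,Q)$ are optimal.

Conversely, let $X$ and $(P,Q)$ be optimal.
Then $N$ lies over $R$, and $v(\det N)=0$ by \eqref{eq:val}.
Hence $N^{-1}$ also lies over $R$, and $(QR^n,P^{-1}R^n)$ is invariant under all generators.
A scalar multiple of this lattice contains $(R^n,R^n)$, and therefore contains $(\Lambda,\Lambda')$.
Since $R$ is Noetherian, $(\Lambda,\Lambda')$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edmonds}]
The matrix $C$ and the space $U_0$ can be computed in $\tO((dn)^\omega)$ time.
Both Krylov problems have $m+d^2$ generators of order $2n$.
Theorem~\ref{thm:krylov} solves them in $\tO((m+d^2)n^\omega)$ time, which is within the bound because $\omega\ge2$.
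Lemmas~\ref{lem:wong} and~\ref{lem:weighted} then give the answers.

For the MVSP, take $d=n-1$ and a random $X$.
This $X$ is optimal with high probability, by~\cite{DM} and the Schwartz--Zippel lemma, and we resample if it is not.
Forming $B(X)$ amounts to multiplying an $n^2\times m$ matrix by an $m\times d^2$ matrix, which takes $O(n^{2\omega})$ time.
\end{proof}

\section{Application 2: Automata and Dieudonn\'e Determinants}\label{sec:app2}
In this section the valuation is trivial.

\subsection{Equivalence and Minimization}
\begin{proof}[Proof of Theorem~\ref{thm:automata}(1)]
The difference of two automata is an automaton with $2n$ states.
We test whether it is zero by applying Theorem~\ref{thm:krylov}(2) to the form $Y\mapsto\alpha^\top Y\beta$.

By Sch\"utzenberger's theorem~\cite{Sch}, a minimal equivalent automaton is obtained in two steps.
First restrict the automaton to the Krylov space of $\beta$.
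Then factor out the annihilator of the Krylov space of $\alpha$ under the transposed matrices.
This takes two calls of Theorem~\ref{thm:krylov}(1) and $O(m)$ matrix multiplications.
\end{proof}

\subsection{Equality of Dieudonn\'e Determinants}
We use two standard facts; see~\cite{Amitsur,Cohn}.
First, the kernel of $\Det$ on $\GL_n$ is generated by elementary matrices.
Second, in characteristic zero, the elements of the free skew field are represented by rational expressions defined at some tuple of square matrices.
Two such expressions represent the same element if and only if they agree wherever both are defined.

\begin{lemma}\label{lem:det}
In characteristic zero, $\Det L_G=\Det L_{G'}$ if and only if $\tr G_w=\tr G'_w$ for all words $w$.
\end{lemma}

\begin{proof}
If the traces agree, the two modules have the same composition factors~\cite[Theorem~7.19]{Lam}.
After constant changes of basis, $L_G$ and $L_{G'}$ are block triangular with the same diagonal blocks up to order.
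Their Dieudonn\'e determinants are therefore equal.

Conversely, suppose that $L_{G'}$ equals $L_G$ times a product of elementary matrices.
Each rational expression in this product is defined on a dense open set of $d\times d$ tuples for all multiples $d$ of some integer.
Thus all of them are defined simultaneously for arbitrarily large $d$.
Elementary matrices evaluate to matrices of determinant $1$, so $\det L_G(X)=\det L_{G'}(X)$ for all $X$ of these sizes.

Given $w=i_1\cdots i_k$ with $1\le k\le d$, put $X_i=t\sum_{j:\,i_j=i}E_{j,j+1}$.
Here the $E_{j,j+1}$ are matrix units with indices taken modulo $k$, and $t\in K$.
Then $\det L_G(X)=\det(I-t^kG_w)$, and likewise for $G'$.
Hence $\tr G_w=\tr G'_w$.
\end{proof}

Theorem~\ref{thm:automata}(2) now follows by applying Theorem~\ref{thm:krylov}(2) to the matrices $G_i\oplus G'_i$, with the difference of the traces of the two diagonal blocks as the linear form.

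\subsection{Irreducibility}
The Meataxe needs an algebra element with a simple eigenvalue.
We show that a sum of logarithmically many elements of any spanning cone can be chosen to have one.

\begin{lemma}\label{lem:simple}
Let $K$ be algebraically closed, and let $\cA\subseteq K^{n\times n}$ be the algebra of all block diagonal matrices with given block sizes.
Let $\Gamma\subseteq\cA$ span $\cA$ and be closed under scalar multiplication.
Then some sum of $2\lceil\log_2n\rceil$ elements of $\Gamma$ has a simple eigenvalue.
\end{lemma}

\begin{proof}
Suppose that $\theta\in\cA$ has an eigenvalue $\lambda$ of algebraic multiplicity $k\ge2$.
We find $H\in\Gamma+\Gamma$ such that $\theta+H$ has an eigenvalue of multiplicity at most $k/2$.
Starting from $\theta=0$ and repeating this step proves the lemma.

Let $\pi\in K[\theta]$ be the projector onto the generalized eigenspace of $\lambda$, and put $N=(\theta-\lambda I)\pi$.
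The algebra $\pi\cA\pi$ is again a full block diagonal algebra, now of order $k$.
It therefore contains two orthogonal idempotents of rank one.

Take $H\in\Gamma+\Gamma$.
By Hensel lifting over $K[[\varepsilon]]$, the matrix $\theta-\lambda I+\varepsilon H$ is conjugate to a direct sum of two blocks.
One block is invertible modulo $\varepsilon$, and the other is the $k\times k$ matrix
\[
Y=N+\varepsilon\,\pi H\pi+O(\varepsilon^2).
\]

Suppose first that, for some $H$, the matrix $Y$ has two distinct eigenvalues over the algebraic closure of $K((\varepsilon))$.
Then $\theta+\varepsilon H$ has an eigenvalue of multiplicity at most $k/2$.
The monic polynomials of degree $n$ whose roots all have multiplicity greater than $k/2$ form a closed set, because the map from roots to coefficients is finite.
We can thus specialize $\varepsilon$ to an element of $K$, and we are done.

Suppose instead that $Y$ has a single eigenvalue $\nu$ for every $H$.
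Let $c_1$ and $c_2$ denote the first two elementary symmetric functions of the eigenvalues.
Then $c_1(Y)=k\nu$ and $c_2(Y)=\binom k2\nu^2$.
Since $\Gamma$ spans $\cA$, some $H\in\Gamma$ has $\tr(\pi H\pi)\ne0$, so $k\ne0$ in $K$.

The quadratic form $q=k^2c_2-\binom k2c_1^2$ vanishes at $Y$.
Its polar form is
\[
b(Z,Z')=q(Z+Z')-q(Z)-q(Z')=k\bigl(\tr Z\,\tr Z'-k\tr(ZZ')\bigr).
\]
The coefficient of $\varepsilon$ in $q(Y)$ gives $\tr(NH)=0$ for all $H\in\Gamma$.
The trace form is nondegenerate on $\cA$, so $N=0$.
The coefficient of $\varepsilon^2$ now gives $q(\pi H\pi)=0$ for all $H\in\Gamma+\Gamma$.
Hence $b$ vanishes on $\pi\cA\pi$.
But $b$ takes the value $k\neq0$ on two orthogonal idempotents of rank one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automata}(3)]
If the module is irreducible, Wedderburn's theorems show that the $G_i$ generate a full matrix algebra over an extension of $K$ whose degree divides $n$.
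Over $\bar K$, this algebra becomes conjugate to an algebra $\cA$ as in Lemma~\ref{lem:simple}.
Irreducibility is also unaffected by an extension of degree coprime to $n$.
Using such an extension of polylogarithmic degree, we may assume that $K$ is large enough.

The algorithm is as follows.
Run Phase~1.
Let $\theta$ be a sum of $2\lceil\log_2n\rceil$ products, each consisting of $2\ell-1$ random linear combinations of the list.
Compute and factor the characteristic polynomial $\chi$ of $\theta$.
If $\chi$ has no irreducible factor $p$ of multiplicity one, answer ``reducible''.
Otherwise choose random vectors $z,z'$ and put
\[
u=(\chi/p)(\theta)\,z,\qquad u'=(\chi/p)(\theta^\top)\,z'.
\]
Answer ``irreducible'' exactly when the Krylov space of $u$ under the $G_i$ and that of $u'$ under the $G_i^\top$ are both $K^n$.
The polynomial $\chi$ and the vectors $u,u'$ can be computed in $\tO(n^\omega)$ time~\cite{KG}, so the running time follows from Theorem~\ref{thm:krylov}.

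Soundness is Norton's argument~\cite{Parker,HR}.
Let $U$ be a proper nonzero invariant subspace.
Then $p$ divides the characteristic polynomial of $\theta$ on $U$ or on $K^n/U$.
In the first case $U$ meets the simple $K[\theta]$-module $\ker p(\theta)$ nontrivially, so it contains this module and hence $u$.
In the second case $U^\perp$ contains $u'$ for the same reason.
The answer is ``reducible'' in both cases.

Now let the module be irreducible, and assume \eqref{eq:final}.
Over $\bar K$, the products of $2\ell-1$ linear combinations of the list form a set $\Gamma$ as in Lemma~\ref{lem:simple}.
The matrix $\theta$ has a simple eigenvalue if and only if $\chi'(\theta)^n\ne0$.
By Lemma~\ref{lem:simple}, some entry of $\chi'(\theta)^n$ is a nonzero polynomial in the random coefficients of $\theta$, and its degree is at most $2\ell n^2$.
Thus $p$ exists except with probability $2\ell n^2/|S|$.
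Since $(\chi/p)(\theta)\ne0$, both $u$ and $u'$ are nonzero except with probability $2/|S|$.
Their Krylov spaces are then $K^n$.
\end{proof}

\end{document}
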